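\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{On the Classification of Weighing Matrices of Weight 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the classification of weighing matrices of
weight $5$, due to Chan, Rodger and Seberry and corrected by Harada and
Munemasa. The indecomposable matrices form one infinite family,
together with three matrices of orders $12$, $14$ and $16$.
The family is derived from a linear identity, and the other three
matrices from cycles on five vertices. The proof uses no computer
calculation and no earlier classification.
\end{abstract}

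\section{Introduction}\label{Sec:1}

A square matrix $W$ of order $n$ with entries in $\{0,1,-1\}$ is a
{\em weighing matrix} of weight $k$ if $WW^T=kI_n$.
Two such matrices are {\em equivalent} if one is obtained from the
other by permuting and negating rows and columns.

A classification for weight $5$ was first given by Chan, Rodger and
Seberry~\cite[Theorem~5]{CRS86}. Harada and Munemasa~\cite[Section~4]{HM12}
found two missing matrices and established the correct theorem.
They redid the case where no two rows intersect in four places, by
extending partial matrices, and relied on~\cite{CRS86} for the other
cases. Recently, Levit, Mohar and Tayfeh-Rezaie~\cite{LMT} classified
the orthogonal signed graphs of degree $5$, completing work of
Stani\'c~\cite{St}. Their bipartite case gives another proof of the
theorem. In terms of matrices, that proof has three parts.
If no two rows intersect in four places, the signings of the graphs in
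the classification of small $(0,2)$-graphs~\cite{Br} are checked.
If three rows intersect pairwise in four places, the possible
configurations are completed one at a time. Otherwise, a $4$-regular
subgraph is found, and the ways of attaching the remaining edges are
determined.

In this paper, we prove the theorem from the definition by two short
arguments. The first shows that two rows which intersect in four
places determine the whole indecomposable summand containing them,
once its order is known. Like the proof in~\cite{LMT}, it follows a
chain of pairs of rows. The difference is that a linear identity
supplies all five entries of each row, with their signs, and that a
row may intersect any number of others in four places. Thus the
matrices of orders $6$ and $8$ and the two infinite families
of~\cite{CRS86} are obtained at once. The second argument treats the
remaining matrices by the chains of Hussain~\cite{Hu}, which were
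extended to semibiplanes by Wild~\cite{Wild}. Here the signs give the
chains a direction, and this makes them easy to list.
We consider only the theorem on weight $5$, and not the computer
enumerations for larger weights in~\cite{HM12}.

In Section~\ref{Sec:pre}, we fix terminology and construct the infinite
family. The two arguments are given in Sections~\ref{Sec:4}
and~\ref{Sec:2}. In Section~\ref{Sec:wt5}, we state the classification
and relate it to the notation of~\cite{CRS86} and~\cite{HM12}.

\section{Preliminaries}\label{Sec:pre}

All vectors are row vectors. The {\em support} of a vector is the set
of places where it is nonzero, and two vectors {\em intersect} in the
places common to their supports. The {\em intersection number} of a
weighing matrix is the largest number of places in which two distinct
rows, or two distinct columns, intersect.
An integer vector $x$ is a {\em unit vector} if $x\cdot x=1$ and a
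{\em root} if $x \cdot x=2$. Thus these have one and two nonzero
entries, respectively, each equal to $\pm1$.

Let $W$ have weight $5$. Then $W^TW=5I$ as well.
By orthogonality, two rows intersect in $0$, $2$ or $4$ places and
agree in half of them, and the same holds for columns.
Suppose that two columns intersect in four places. The two rows in
which they agree have inner product $\pm2$ on these columns, so these
rows also intersect in four places. Hence the intersection number of
$W$ is $4$ if two rows intersect in four places, and is $2$ otherwise.

Join a row to a column when the corresponding entry is nonzero.
The components of this $5$-regular bipartite graph express $W$, up to
equivalence, as a direct sum of weighing matrices. We call $W$
{\em indecomposable} if there is only one component. If $l$ rows are
supported on $l$ columns, then they contain all $5l$ nonzero entries of
these columns, and so they form a direct summand.

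For $m\ge3$, let $Z$ be the circulant matrix of order $m$ with first
row $(0,1,0,\ldots,0)$, and put
\[
U_{2m}=I_{2m}+Z\otimes X-Z^T\otimes X^T,\qquad
X=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
Since $X^2=O$ and $XX^T+X^TX=4I_2$, the skew-symmetric matrix
$S=U_{2m}-I$ satisfies $SS^T=4I$. Hence $U_{2m}$ is a weighing matrix
of weight $5$. Its graph is connected by the blocks $I_2$ and $X$, and
its first two rows intersect in four places. The matrix $S$ is a
skew-symmetric counterpart of the toral tessellations of McKee and
Smyth~\cite{MS}.

\section{Weighing matrices with intersection number 4}\label{Sec:4}

In this section, $W$ has weight $5$. Two rows are called {\em twins}
if they intersect in four places. A root $a$ is supported on twins if
and only if $aW$ has exactly two odd entries.

\begin{lem}\label{lem:root}
Let $a$ be a root supported on twins. Then there are unique roots
$b,b'$ with disjoint supports, and a unique root $a'$ with support
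disjoint from that of $a$, such that
\begin{equation}\label{eq:root}
\begin{aligned}
aW&=b+2b', &\qquad bW^T&=a-2a',\\
a'W&=b'-2b, & b'W^T&=a'+2a.
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Twins agree in two of their common places and disagree in the other
two. So $aW$ has two entries $\pm1$, two entries $\pm2$ and no other
nonzero entry. This defines $b$ and $b'$, and we must put
$a'=b'W^T-2a$. The other two equations follow from $WW^T=W^TW=5I$.
Since $5a'\cdot a'=a'W\cdot a'W=10$, the vector $a'$ is a root.
If $a$ and $a'$ intersected, then $a-2a'$ or $a'+2a$ would have an entry
$\pm3$. This is impossible, since each entry of $bW^T$ and $b'W^T$ is
a signed sum of two entries of $W$.
\end{proof}

\begin{prop}\label{prop:4}
An indecomposable weighing matrix $W$ of weight $5$ and intersection
number $4$ is equivalent to $U_{2m}$ for some $m\ge3$.
\end{prop}
\begin{proof}
Start with a root $a_0$ supported on twins. Given $a_i$, let
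$a_i',b_i,b_i'$ be as in Lemma~\ref{lem:root}. By~(\ref{eq:root}),
$a_i'$ is again supported on twins. Let $a_{i+1}$ be a root orthogonal
to $a_i'$ with the same support; it is unique up to sign.
Denote the supports of $a_i$ and $b_i$ by $P_i$ and $Q_i$.
Reducing~(\ref{eq:root}) modulo $2$, we see that $P_i$ and $Q_i$
determine each other, and that $b_i'$ has support $Q_{i+1}$.

For $i\ge1$, the set $Q_i$ is disjoint from $Q_{i-1}$ and $Q_{i+1}$, so
\[
0=a_iW\cdot a_{i-1}'W=b_i\cdot b_{i-1}'-4\,b_i'\cdot b_{i-1}.
\]
As $|b_i\cdot b_{i-1}'|\le2$, we obtain $b_i\cdot b_{i-1}'=0$.
Hence $\frac12(a_i\pm a_{i-1}')$ are unit vectors at the two places of
$P_i$, and $\frac12(b_i\pm b_{i-1}')$ are unit vectors at the two places
of $Q_i$. Up to sign, the rows in $P_i$ and the columns in $Q_i$ are
therefore
\begin{align}
\tfrac12(a_i\pm a_{i-1}')W
 &=\tfrac12(b_i\pm b_{i-1}')+b_i'\mp b_{i-1},\label{eq:row}\\
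\tfrac12(b_i\pm b_{i-1}')W^T
 &=\tfrac12(a_i\pm a_{i-1}')-a_i'\pm a_{i-1}.\label{eq:col}
\end{align}
Each of these has five nonzero entries. Thus $Q_{i-1},Q_i,Q_{i+1}$ are
pairwise disjoint, and the support of a row in $P_i$ consists of
$Q_{i-1}$, $Q_{i+1}$ and one place of $Q_i$. The same holds with $P$ and
$Q$, and rows and columns, interchanged.

Let $m$ be the least positive integer such that, for some $i\ge1$,
$P_i$ meets $P_{i+m}$ or $Q_i$ meets $Q_{i+m}$. Then $m\ge3$.
The support of a row in $P_i\cap P_{i+m}$ contains $Q_{i+1}$ and is
contained in $Q_{i+m-1}\cup Q_{i+m}\cup Q_{i+m+1}$.
By minimality, this forces $Q_{i+1}=Q_{i+m+1}$.
In the same way, a column in $Q_i\cap Q_{i+m}$ forces
$P_{i+1}=P_{i+m+1}$. Each of these equalities implies the other, so
by induction both persist for all larger $i$.
Discarding initial terms, we may assume that $P_{j+m}=P_j$ and
$Q_{j+m}=Q_j$ for all $j\ge0$. Since $W$ is indecomposable,
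$P_1,\ldots,P_m$ partition its rows and $Q_1,\ldots,Q_m$ partition its
columns.

The roots with support $P_0=P_m$ are $\pm a_m$ and $\pm a_{m-1}'$.
The entries $\pm2$ of $a_0W$ lie in $Q_1$, while those of $a_{m-1}'W$
lie in $Q_{m-1}$. Hence $a_0=\pm a_m$, and we choose the sign of $a_m$
so that $a_m=a_0$. Then $b_m=b_0$ and $b_m'=b_0'$.
For each $i=1,\ldots,m$, permute and negate the rows in $P_i$ and the
columns in $Q_i$ so that, on their supports,
\[
a_i=(1,1),\quad a_{i-1}'=(1,-1),\quad b_i=(1,1),\quad b_{i-1}'=(1,-1).
\]
By~(\ref{eq:row}), the rows in $P_i$ now have the blocks $-X^T$, $I_2$
and $X$ in the columns $Q_{i-1}$, $Q_i$ and $Q_{i+1}$, respectively.
That is, $W=U_{2m}$.
\end{proof}

\section{Weighing matrices with intersection number 2}\label{Sec:2}

In this section, $W$ has weight $5$ and intersection number $2$.

\subsection{Cycles on five vertices}

We begin with the normalization of five rows used in~\cite{HM12}
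(see also~\cite{GSt}). Fix a column, let $e$ be the standard basis
vector at this place, and let $r_i$ $(i\in\ZZ_5)$ be the rows which are
nonzero there. We may assume that $r_i\cdot e=1$.
Two rows $r_i,r_j$ intersect in exactly one more place, where they have
opposite signs. Three signs cannot be pairwise opposite, so these ten
places are distinct. Let $e_{ij}$ be the unit vector at the place for
$r_i,r_j$ which has the sign of $r_i$. Then
\begin{equation}\label{eq:five}
r_i=e+\sum_{j\ne i}e_{ij},\qquad e_{ji}=-e_{ij}.
\end{equation}
We regard the ten places as the edges of the complete graph on $\ZZ_5$,
and $e_{ij}$ as the arc from $i$ to $j$.

Any other row has the form $x+y$, where $x$ is a sum of arcs on
distinct edges and $y$ vanishes at the eleven places in~(\ref{eq:five}).
This row is orthogonal to $r_i$ and intersects it in at most two places.
So either no arc of $x$ is incident with $i$, or one arc enters $i$ and
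one leaves. As there are only five vertices, $x$ is zero or a single
cycle
\[
(i_1i_2\cdots i_l)=e_{i_1i_2}+e_{i_2i_3}+\cdots+e_{i_li_1},
\qquad 3\le l\le5.
\]
Negating a row reverses its cycle. Let $\cC$ be the family of these
cycles, each taken up to reversal.

The columns of two edges with a common vertex intersect in exactly one
of the rows $r_i$, and the columns of two disjoint edges in none of
them. Since two columns intersect in $0$ or $2$ places and are
orthogonal, the following conditions hold.
\begin{itemize}
\item[(C1)]
Two edges with a common vertex lie in exactly one member of $\cC$.
\item[(C2)]
If a member of $\cC$ contains disjoint arcs $e_{ij}$ and $e_{kl}$, then
another member, suitably directed, contains $e_{ij}$ and $e_{lk}$.
\end{itemize}

\begin{lem}\label{lem:cycle}
After relabeling the vertices, $\cC$ consists of one of the following:
\begin{itemize}
\item[\rm (i)]
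$(01234)$, $(02413)$ and the five translates of $(0132)$ by $\ZZ_5$,
\item[\rm (ii)]
$(1234)$, $(1243)$, $(1423)$ and the six triangles through $0$,
\item[\rm (iii)]
all ten triangles.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\cC$ contains a pentagon, say $(01234)$. By (C2), it also
contains a cycle through $e_{01}$ and $e_{32}$, which is $(0132)$,
$(01432)$ or $(01324)$. The last two share consecutive edges with
$(01234)$, contrary to (C1). So $(0132)\in\cC$, and the same argument
applies to its translates. In the six cycles found so far, every pair
of vertices other than $i$ occurs as the pair of neighbors of $i$,
except for $\{i+2,i-2\}$. By (C1), there is exactly one more cycle,
namely $(02413)$.

Suppose that $\cC$ contains no pentagon but contains a quadrangle, say
$(1234)$. Applying (C2) to its two pairs of opposite arcs gives $(1243)$
and $(1423)$. These three quadrangles contain every path of length two
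on $\{1,2,3,4\}$. By (C1), no other member has three consecutive nonzero
vertices, so the other members are triangles through $0$, and all six
occur.

Otherwise $\cC$ consists of triangles, and all ten occur by (C1).
\end{proof}

\subsection{Uniqueness and existence}

\begin{prop}\label{prop:2}
Up to equivalence, there are exactly three indecomposable weighing
matrices of weight $5$ and intersection number $2$.
Their orders are $12$, $14$ and $16$.
\end{prop}
\begin{proof}
Let $W$ be such a matrix, and write $x+y(x)$ for the row with cycle $x$.
If $x$ has length $l$, then $y(x)$ has $5-l$ nonzero entries. For
distinct members $x,x'$ of $\cC$, we have
\begin{equation}\label{eq:tail}
y(x)\cdot y(x')=-x\cdot x'.
\end{equation}
We show that each case of Lemma~\ref{lem:cycle} determines $W$.
Below, the letters $f_s$ denote unit vectors at distinct places
outside the first eleven.

\begin{itemize}
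\item Case (i):\\
The quadrangle $(0132)$ shares exactly one edge with each of $(1243)$
and $(2304)$, and traverses it in the opposite direction. By translation,
any two of the five quadrangles have inner product $-1$.
By~(\ref{eq:tail}), their vectors $y(x)$ are all equal to one unit
vector $f_0$. This gives $12$ rows supported on $12$ columns.

\item Case (ii):\\
The three quadrangles $h_1,h_2,h_3$ are mutually orthogonal, so
$y(h_s)=f_s$. For a triangle $x=(0ij)$, the product $x\cdot h_s$ is
$\pm1$ for the two cycles $h_s$ containing the edge $\{i,j\}$, and is
$0$ otherwise. As $y(x)$ is a root, (\ref{eq:tail}) gives
\begin{equation}\label{eq:tri}
y(x)=-\sum_{s\ge1}(x\cdot h_s)f_s.
\end{equation}
This gives $14$ rows supported on $14$ columns.

\item Case (iii):\\
Let $h_1,\ldots,h_4$ be $(234),(143),(124),(132)$. Any two have inner
product $-1$, so any two of the roots $y(h_s)$ intersect in one place
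and agree there. Four $2$-sets meeting pairwise in one point have a
common point. Hence $y(h_s)=f_0+f_s$.
For a triangle $x=(0ij)$, the product $x\cdot h_s$ is $\pm1$ for two
values of $s$ and is $0$ for the other two. If $y(x)\cdot f_0\ne0$, then
by~(\ref{eq:tail}) the latter two values give two more nonzero entries
of the root $y(x)$, which is impossible. So~(\ref{eq:tri}) holds again.
Only four of the rows found so far are nonzero at the place of $f_0$.
The fifth such row vanishes at the first eleven places and is orthogonal
to each $h_s+f_0+f_s$, so it is $\pm(f_0-f_1-f_2-f_3-f_4)$.
This gives $16$ rows supported on $16$ columns.
\end{itemize}
Since $W$ is indecomposable, in each case these are all of its rows,
and $W$ is determined up to equivalence.

It remains to show existence. Let $V_{12}$ consist of the twelve rows
in Case~(i). The rows~(\ref{eq:five}) are orthogonal to each other and
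to every cycle. The two pentagons have no common edge, and each shares
two edges with each quadrangle, one in the same direction and one in
the opposite direction. The quadrangles were compared above. Hence
$V_{12}$ is a weighing matrix with intersection number $2$.

For the other orders, we use the standard doubling
\[
A\longmapsto\begin{pmatrix}I&A\\-A^T&I\end{pmatrix}
\]
of a weighing matrix $A=(a_{ij})$, which raises the weight by one.
The $i$-th upper row and the $j$-th lower row intersect in $2a_{ij}^2$
places, so doubling preserves the property of having intersection
number at most $2$. Let $V_{14}$ be the double of the circulant matrix
of weight $4$ with first row $(-1,1,1,0,1,0,0)$, as in~\cite{HM12}; any
two rows of this circulant intersect in two places.
Let $V_{16}$ be obtained by doubling the matrix $(1)$ four times.
By the first part of the proof, any direct summand of $V_{12}$, $V_{14}$
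or $V_{16}$ has order at least $12$. So these matrices are
indecomposable.
\end{proof}

\section{Weighing matrices of weight 5}\label{Sec:wt5}

Combining the two propositions, we obtain the classification.

\begin{thm}\label{thm:main}
Every weighing matrix $W$ of weight $5$ is equivalent to a direct sum of
copies of
\[
U_{2m}\ \ (m\ge3),\qquad V_{12},\qquad V_{14},\qquad V_{16}.
\]
These matrices are indecomposable and pairwise inequivalent, and the
number of copies of each is determined by $W$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:4} or Proposition~\ref{prop:2} to each
component of the graph of $W$. The listed matrices are distinguished by
their orders and intersection numbers, and an equivalence maps
components to components.
\end{proof}

In particular, an indecomposable matrix of weight $5$ is identified by
its order and its intersection number. The indecomposable matrices
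$W(6,5)$, $W(8,5)$, $E(4t+2,5)$ and $F(4t+4,5)$ of~\cite{CRS86} have two
rows intersecting in four places, whereas $D(16,5)$ and the matrices
$W_{12,5}$, $W_{14,5}$ of~\cite{HM12} do not.
This gives the equivalences in Table~\ref{Tab:names}, which turn
Theorem~\ref{thm:main} into the statement in~\cite[Section~4]{HM12}.

\begin{table}[thb]
\caption{Indecomposable weighing matrices of weight $5$}
\label{Tab:names}
\begin{center}
{\small
\begin{tabular}{l|c|l}
\noalign{\hrule height0.8pt}
\multicolumn{1}{c|}{Matrices} & Intersection number &
\multicolumn{1}{c}{Names in \cite{CRS86,HM12}}\\
\hline
$U_6$, $U_8$ & 4 & $W(6,5)$, $W(8,5)$\\
$U_{4t+2}$ $(t\ge2)$ & 4 & $E(4t+2,5)$\\
$U_{4t+4}$ $(t\ge2)$ & 4 & $F(4t+4,5)$\\
\hline
$V_{12}$, $V_{14}$, $V_{16}$ & 2 & $W_{12,5}$, $W_{14,5}$, $D(16,5)$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

\begin{rem}
By Theorem~\ref{thm:main}, the number of inequivalent weighing matrices
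of order $n$ and weight $5$ is the coefficient of $q^n$ in
\[
\frac{1}{(1-q^{12})(1-q^{14})(1-q^{16})}\prod_{m\ge3}\frac{1}{1-q^{2m}}.
\]
For $n=6,8,\ldots,20$, the coefficients are $1,1,1,3,3,4,5,7$, in
agreement with the table in~\cite[Section~4]{HM12}.
\end{rem}

\end{document}
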